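\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort]{cite}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\prob}[1]{\mathbb P\left[ #1 \right]}
\newcommand{\expec}[1]{\mathbb E\left[ #1 \right]}
\DeclareMathOperator{\match}{\mathsf{match}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Note on an Elementary Stream Estimator for Matchings in Low Arboricity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives an elementary proof that the maximum matching size of a low arboricity graph can be approximated in one pass and logarithmic space. The arboricity of a graph is the least number of forests that cover its edges. Stream algorithms for this problem were introduced by Esfandiari et al.~\cite{EHLMO} and developed in \cite{CJMM,MV16,MV,Jowhari}. See \cite{McGregor26} for a recent account of the area.

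Cormode et al.~\cite{CJMM} discovered that, for arboricity $\alpha$, one gets an $O(\alpha)$ approximation by counting the edges that are among the last few to arrive at both of their endpoints. McGregor and Vorotnikova~\cite{MV} sharpened this to an $(\alpha+2)(1+\epsilon)$ approximation in $O(\epsilon^{-2}\log n)$ space.\footnote{As in \cite{MV}, space is counted in words, each large enough to hold an edge. The graph is simple and has $n\geq 2$ vertices and $m$ edges. The edges arrive in an arbitrary order that is fixed in advance, and the algorithm knows $n$ and $\alpha\geq 1$.} Their analysis needs the fact that a graph of maximum degree $\Delta$ has a matching containing at least a $1/(\Delta+1)$ fraction of its edges. They obtain it from Edmonds' matching polytope theorem~\cite{Edmonds}, through a result of \cite{MV16}. It also follows from Vizing's edge coloring theorem.

We prove the same theorem with a different estimator, for which that fact is not needed. All we use about matchings is that a maximum matching has no augmenting path of length one or three, and the only result we quote is the Chernoff bound. The cost is a constant number of extra words per sampled edge.

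\section{Results}

Write $\match(G)$ for the size of a maximum matching of $G$. At each vertex, list the incident edges in order of arrival. An edge is \emph{good} if it is among the last $\alpha+2$ edges in the lists of both its endpoints. A \emph{run} at a vertex is a maximal nonempty block of consecutive good edges in its list. Let $F$ be the set of good edges and let $R$ be the number of runs, summed over all vertices. Our estimator is
\[
W=\frac{|F|}{2}+\frac{R}{4} \ .
\]

\subsection{An Elementary Bound on the Approximation Factor}
The estimator in \cite{MV} uses the last $\alpha+1$ edges of each list and gives each good edge weight one. Using one more edge doubles the number of good edges guaranteed per high degree vertex, so we can afford to halve the weight. The runs make up the loss at low degree vertices, and they add little at a vertex that already has many good edges.

\begin{theorem}\label{thm:bound}
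If $G$ has arboricity at most $\alpha$, then $\match(G)\leq W\leq(\alpha+2)\match(G)$.
\end{theorem}

\begin{proof}
We start with the upper bound. Suppose that vertex $v$ has $d_v$ good edges, forming $r_v$ runs, so that $4W=\sum_v(d_v+r_v)$. These edges and the gaps between the runs all lie in the last $\alpha+2$ positions of the list of $v$, and every run contains an edge. Hence
\[
d_v+r_v\leq\alpha+3 \qquad\mbox{and}\qquad d_v+r_v\leq 2d_v \ .
\]
Let $M$ be a maximum matching of $F$. No good edge joins two unmatched vertices. For each $uv\in M$, at most $\alpha+1$ good edges join $\{u,v\}$ to unmatched vertices.\footnote{This is a standard observation. Jowhari~\cite{Jowhari} uses the same augmenting paths to prove a factor of $\alpha+2$ for a degree-based estimator, which he applies to vertex-arrival streams.} This is clear if only one of $u,v$ has such edges, because $uv$ is one of its at most $\alpha+2$ good edges. If both do, then all these edges go to a single vertex, since otherwise we could replace $uv$ by two of them. In that case there are $2\leq\alpha+1$ of them. So the values $d_v$ of the unmatched vertices sum to at most $(\alpha+1)|M|$. Using the first inequality at matched vertices and the second at unmatched vertices,
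\[
4W\leq 2(\alpha+3)|M|+2(\alpha+1)|M|=4(\alpha+2)|M|\leq 4(\alpha+2)\match(G) \ .
\]

For the lower bound we adapt the double counting of \cite{MV}. Let $H$ be the set of vertices of degree at least $\alpha+2$ in $G$, and let each of them put a token on each of its last $\alpha+2$ edges. Let $F_H$ be the set of good edges with an endpoint in $H$, and let $E(H)$ be the set of edges of $G$ with both endpoints in $H$. An edge with two tokens lies in both sets. An edge with one token lies in at least one, because it is good if its other endpoint is outside $H$. A forest has at most $|H|$ edges inside $H$, so
\[
(\alpha+2)|H|\leq |F_H|+|E(H)|\leq |F_H|+\alpha|H| \ ,
\]
that is, $|F_H|\geq 2|H|$. Now fix a maximum matching of $G$ and suppose that $\ell$ of its edges avoid $H$. It has at most $|H|$ other edges. The $\ell$ edges lie in $F\setminus F_H$, and each of their $2\ell$ endpoints has a run. Therefore
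\[
W\geq\frac{2|H|+\ell}{2}+\frac{2\ell}{4}=|H|+\ell\geq\match(G) \ . \qedhere
\]
\end{proof}

Following \cite{CJMM,MV}, we also apply the bound to prefixes of the stream. Let $W_t$ be the value of the estimator on the first $t$ edges. These edges form a graph with arboricity at most $\alpha$ and matching size at most $\match(G)$, which gives:

\begin{corollary}\label{cor:prefix}
$W_m\geq\match(G)$, and $W_t\leq(\alpha+2)\match(G)$ for every $t$.
\end{corollary}

\subsection{A Threshold Sampling Algorithm}
The \emph{successors} of an edge $e=uv$ are the next edge in the list of $u$ and the next edge in the list of $v$, when these exist. At any point in the stream, give each currently good edge the weight
\[
w(e)=1-\frac{\mbox{number of good successors of $e$}}{4}\ \in\ [1/2,1] \ .
\]
This equals $1/2$ plus $1/4$ for each run that ends with $e$, so after $t$ edges the weights sum to $W_t$. To track $w(e)$, keep a \emph{record} that holds $e$ and, once they arrive, its successors. Each of these at most three edges has two counters, for the number of later edges at each of its endpoints. The record takes $O(1)$ words, and it determines whether $e$ is good and what it weighs.

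The algorithm is given in Figure~\ref{fig:alg}. As in \cite{CJMM,MV}, it samples edges on arrival and drops those that stop being good. It controls the sampling rate with random labels and a falling threshold $q$. This device comes from distinct elements algorithms; see \cite{BJKST} and especially Knuth's version~\cite{Knuth} of the algorithm of Chakraborty et al.~\cite{CVM}. Fix $0<\epsilon\leq 1/2$ and a constant $c>0$, and set $\tau=\lceil 3(c+3)\epsilon^{-2}\ln n\rceil$. We write $w(S)$ for the current total weight of a set $S$ of good edges.

\begin{figure}[t]
\begin{center}
\fbox{
\begin{minipage}{6in}
\noindent{\bf Algorithm 1: {\sc Estimating the Matching Size}}
\begin{enumerate}
\item Set $S\leftarrow\emptyset$ and $q\leftarrow n$.
\item When an edge $e$ arrives:
\begin{enumerate}
\item Update the records of the edges in $S$. Remove from $S$ the edges that are no longer good.
\item Give $e$ an independent uniform label from $\{1,\ldots,n\}$. If the label is at most $q$, add $e$ to $S$ with its label and a new record.
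\item While $w(S)>\tau$: remove from $S$ all edges with label $q$, and set $q\leftarrow q-1$.
\end{enumerate}
\item If $q=n$, return $Z=w(S)$. Otherwise return $Z=(1+2\epsilon)\tau n/(q+1)$.
\end{enumerate}
\end{minipage}
}
\end{center}
\caption{The threshold sampling algorithm.}\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:alg}
With probability at least $1-n^{-c}$, the output of Algorithm 1 satisfies
\[
\match(G)\leq Z\leq(1+6\epsilon)(\alpha+2)\match(G) \ .
\]
\end{theorem}

\begin{proof}
For $1\leq t\leq m$ and $0\leq j\leq n$, let $Y_{t,j}$ be the total weight, after $t$ edges, of the good edges with label at most $j$. Goodness and weights do not depend on the labels. Hence $Y_{t,j}$ is a sum of independent variables in $[0,1]$, and its mean is $jW_t/n$. By the Chernoff bound\footnote{Let $Y$ be a sum of independent variables in $[0,1]$ and let $a,b,\lambda>0$. If $\expec{Y}\leq a$, then $\prob{Y\geq a+\lambda}\leq e^{-\lambda^2/(2a+\lambda)}$. If $\expec{Y}\geq b$, then $\prob{Y\leq b-\lambda}\leq e^{-\lambda^2/(2b)}$. We take $a=(1-\epsilon)\tau$, $b=(1+\epsilon)\tau$ and $\lambda=\epsilon\tau$. For each pair $(t,j)$, at most one of the two cases applies.} and a union bound over at most $n^3$ pairs $(t,j)$, except with probability $n^3e^{-\epsilon^2\tau/3}\leq n^{-c}$, every pair satisfies
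\begin{equation}\label{eq:test}
Y_{t,j}\leq\tau\ \Rightarrow\ \frac{jW_t}{n}<(1+\epsilon)\tau
\qquad\mbox{and}\qquad
Y_{t,j}>\tau\ \Rightarrow\ \frac{jW_t}{n}>(1-\epsilon)\tau \ .
\end{equation}

An edge is good when it arrives, and once it stops being good it never becomes good again. Since $q$ only falls, whenever the condition in step (c) is tested, $S$ is exactly the set of good edges with label at most $q$.

Now let $q$ be the final threshold. If $q=n$, then $Z=W_m$ and Theorem~\ref{thm:bound} applies. Otherwise $Y_{m,q}\leq\tau$, because the last loop stopped at $q$, and $Y_{t,q+1}>\tau$ for the time $t$ at which the threshold fell to $q$. By \eqref{eq:test} and Corollary~\ref{cor:prefix},
\[
\frac{q\match(G)}{n}<(1+\epsilon)\tau
\qquad\mbox{and}\qquad
\frac{(q+1)(\alpha+2)\match(G)}{n}>(1-\epsilon)\tau \ .
\]
Adding $\match(G)/n\leq 1\leq\epsilon\tau$ to the first inequality gives $\match(G)<Z$. The second gives the upper bound on $Z$, since $(1+2\epsilon)/(1-\epsilon)\leq 1+6\epsilon$.
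\end{proof}

Every edge in $S$ weighs at least $1/2$, so the algorithm never holds more than $2\tau+1$ records. Running it with $\epsilon/6$ in place of $\epsilon$ proves the main theorem.

\begin{theorem}[McGregor and Vorotnikova~\cite{MV}]\label{thm:main}
For $0<\epsilon\leq 1$, there is a one-pass algorithm that uses $O(\epsilon^{-2}\log n)$ space and, on any graph $G$ of arboricity at most $\alpha$, returns with high probability a value between $\match(G)$ and $(\alpha+2)(1+\epsilon)\match(G)$.
\end{theorem}

\subsection*{Remark}
The following is not needed for Theorem~\ref{thm:main}, but shows that the same argument improves the factor for large $\alpha$. Use $k=\alpha+3$ in place of $\alpha+2$ in the definitions of good edges and of $H$, and let $W'=(|F|+R)/3$. Now $|F_H|\geq 3|H|$, so $W'\geq|H|+\ell\geq\match(G)$. For the upper bound, write $6W'=\sum_v(d_v+2r_v)$. Since $r_v\leq d_v\leq k$ and $d_v+r_v\leq k+1$, each term is at most $3d_v$ and at most $3(k+1)/2$. Charge each $uv\in M$ with the terms of $u$ and $v$, plus $3$ for each good edge from $\{u,v\}$ to an unmatched vertex. If one endpoint, say $v$, has no such edge, the charge is at most
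\[
d_u+2r_u+3(d_u-1)+\tfrac32(k+1)\leq (4k-1)+\tfrac32(k+1)=\tfrac12(11k+1) \ .
\]
Otherwise it is at most $3(k+1)+6$, which is smaller because $k\geq 4$. Thus $W'\leq\frac{11\alpha+34}{12}\match(G)$. Giving each good edge weight $1/3$, plus $1/3$ for each run that it ends, puts the weights in $[1/3,1]$. Algorithm 1 then achieves the factor $\frac{11\alpha+34}{12}(1+\epsilon)$ in $O(\epsilon^{-2}\log n)$ space, which is better than Theorem~\ref{thm:main} when $\alpha\geq 11$.

\end{document}
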